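\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}}

\begin{document}
\title{Complex poles of the moat regime: Exact counting and screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the poles of the static pion propagator at complex spatial momentum in the two-flavor quark-meson model in the random-phase approximation. Rennecke and Yin recently attributed the oscillations of the moat regime to poles on unphysical Riemann sheets at zero temperature, and left finite temperature open. We prove that at zero temperature a stable moat with a Fermi surface always has exactly one quartet of complex poles on the sheet attached to momenta below $2p_F$. For their vacuum-subtracted propagator at $\mu=400$\,MeV, this quartet is on the physical sheet. At finite temperature we give all sheets of the quark loop. For light quarks, and under explicit conditions, we prove that the strip which controls large distances contains zero, two or four poles, that two signs decide between these cases, and that a moat excludes imaginary poles there. The moat regime then splits into two parts. In one, the quark-antiquark potential ends in a damped Friedel tail. In the other, the moat poles dominate at arbitrarily large distance.
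\end{abstract}

\maketitle

\section{Introduction}

In the moat regime of dense matter, the static two-point function of a meson has its minimum at nonzero momentum \cite{PR}. Functional calculations find such a regime in QCD \cite{FPR,Fu24}, and it continues to be explored in models of quark and nuclear matter \cite{RY1,daSilva,Pradinett}. In Ginzburg-Landau descriptions a moat comes with complex poles of the static propagator, and hence with damped oscillations in space \cite{PTV,SSMO}.

Dense fermions have a second source of oscillations, the Friedel singularity at twice the Fermi momentum $p_F$ \cite{KT,FF}. At $T>0$ it is replaced by singularities at complex momenta set by the Matsubara frequencies \cite{Dolgov,Veps}. Complex poles have been located numerically alongside the Friedel cuts in nuclear matter, gauge plasmas and the Nambu--Jona-Lasinio model \cite{DPS,MZ}. It has also been observed that they gain importance as temperature damps the Friedel term \cite{DPS,LHL}. These works do not establish how many poles there are, or how they are tied to a moat.

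The closest work is that of Rennecke and Yin \cite{RY2}, who studied the quark-meson (QM) model in the random-phase approximation (RPA). They inspected three sheets of the pion propagator at $T=0$ for two chemical potentials. In the moat regime they saw no poles on their principal sheet, but found real poles (``virtual instabilities'') and complex poles on other sheets. They concluded that moat and Friedel oscillations are distinct, and that the former affect only short distances. A complete picture of the analytic structure, and the case $T>0$, were left open.

Here we treat this problem analytically in the same model. We confirm that the two kinds of oscillations are distinct. However, the moat poles are accessible directly from the real axis, and at finite temperature they can control the longest distances. Our main new results are exact pole counts at $T=0$ and at $T>0$, and a sharp criterion for which oscillation prevails.

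Section~\ref{sec:setup} fixes the model. In Sec.~\ref{sec:poles} we find the Riemann sheets (Sec.~\ref{sec:sheets}), count the poles at zero and finite temperature (Secs.~\ref{sec:T0} and \ref{sec:T}), and derive the screening potential (Sec.~\ref{sec:V}). Section~\ref{sec:sum} concludes, and two appendices contain the estimates.

\section{Setup}\label{sec:setup}

We use the model and renormalization conditions of Refs.~\cite{RY1,RY2}. The Yukawa coupling is $h$, the quark mass is $m$ in the medium and $m_0$ in vacuum, and $\bar m_\pi^2=\Sigma(0)>0$ is the squared curvature mass of the pion in the medium. We take $\mu>0$ and write
\begin{equation}
k=\frac p2,\quad \tau=\pi T,\quad \kappa=\frac{h^2N_c}{8\pi^2},\quad A=\frac{\bar m_\pi^2}{4}.
\end{equation}
For $\omega_n=(2n+1)\tau$ and $n\ge0$, let
\begin{equation}
\Omega_n=\sqrt{(\omega_n+i\mu)^2+m^2}=\alpha_n+i\beta_n ,
\end{equation}
with $\alpha_n,\beta_n>0$. Negative frequencies give the complex conjugates $\bar\Omega_n$.

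The momentum-dependent part of the static self-energy is $h^2N_c\,p^2\,T$ times the frequency sum of
\begin{equation}
\int\!\frac{d^3q}{(2\pi)^3}\frac{1}{(\mathbf q^2+\Omega^2)((\mathbf q+\mathbf p)^2+\Omega^2)}
=\frac{\arctan(k/\Omega)}{4\pi p}.
\end{equation}
The static two-point function $\Sigma$ is therefore
\begin{equation}\label{eq:F}
\begin{split}
F&\equiv\tfrac14\Sigma(2k)=A+k^2N,\\
N&=1+\kappa\,(L-\zeta L_0),
\end{split}
\end{equation}
where
\begin{multline}\label{eq:L}
L(k)=\lim_{J\to\infty}\Big[\frac{\tau}{k}\sum_{n=0}^{J-1}\Big(\arctan\frac{k}{\Omega_n}+\arctan\frac{k}{\bar\Omega_n}\Big)\\
-\ln\frac{4J\tau}{m_0}\Big].
\end{multline}
The constant is fixed by $L(0)=0$ in vacuum, where $L$ becomes
\begin{equation}\label{eq:L0}
\begin{split}
L_0&=1-\frac{\sqrt{k^2+m_0^2}}{k}\operatorname{arsinh}\frac{k}{m_0}\\
&=-\frac12\int_0^1\!dy\,\ln\Big[1+(1-y^2)\frac{k^2}{m_0^2}\Big].
\end{split}
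\end{equation}
The $\overline{\rm MS}$ scheme of Ref.~\cite{RY1} is $\zeta=0$, and its vacuum subtraction (VS) scheme is $\zeta=1$. The spatial wave function renormalization is $Z=N(0)$, and the moat regime is $Z<0$. We call a state stable if $\Sigma>0$ for real $p$.

It will be useful to work with $f(k)=F/k$. In terms of $f$, the screening potential of Ref.~\cite{RY2} reads
\begin{equation}\label{eq:V}
V(r)=\frac{h^2}{4\pi^2r}\im\int_{-\infty}^{\infty}\!dk\,\frac{e^{2ikr}}{f(k)} .
\end{equation}
In the $\overline{\rm MS}$ scheme $\Sigma$ turns negative at large $p$ \cite{RY1}, so we use Eq.~\eqref{eq:V} only in the VS scheme.

Reference~\cite{RY2} evaluates the subtraction at $\re p$ when $p$ is complex. This does not change $V(r)$, but the resulting function is not holomorphic. To deform the contour in Eq.~\eqref{eq:V} one needs the analytic continuation from the real axis, which is Eq.~\eqref{eq:F}. For $\zeta=1$ it has a cut along $k\in\pm i[m_0,\infty)$, which we never cross. By the \emph{physical sheet} we mean the one reached by moving vertically away from the real axis. This is the sheet swept out by the contour.

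\section{Counting the poles}\label{sec:poles}

\subsection{Riemann sheets at finite temperature}\label{sec:sheets}

The limit in Eq.~\eqref{eq:L} is locally uniform, and
\begin{equation}\label{eq:atan}
\arctan\frac k\Omega=\frac1{2i}\ln\frac{\Omega+ik}{\Omega-ik}.
\end{equation}
Each term of $kL$ thus changes by the real constant $\pm\pi\tau$ around its branch points. This determines all sheets.

\result{1} For $T>0$ and any $m$, the only singularities of the quark loop are logarithmic branch points at $k=\pm i\Omega_n$ and $\pm i\bar\Omega_n$. Continuation around them gives precisely the branches
\begin{equation}\label{eq:sheets}
\Sigma_j(p)=\Sigma(p)+2\pi^2\kappa T\,j\,p,\qquad j\in\mathbb Z .
\end{equation}

The positions of the branch points are the familiar Matsubara ones \cite{Dolgov,Veps}. None lies at $p=\pm2im$. Equation~\eqref{eq:sheets} shows that $\im f$ is single valued, so the poles of \emph{all} sheets lie on the one set $\im f=0$.

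It also shows that real poles on unphysical sheets do not signal a moat at $T>0$. Indeed, $f\to+\infty$ as $k\to0^+$. Hence $f+j\pi\kappa\tau$ has a positive real zero for every sufficiently negative $j$, whatever the sign of $Z$.

\subsection{Moat poles at zero temperature}\label{sec:T0}

Let $T=0$, $\mu>m$, $p_F=\sqrt{\mu^2-m^2}$ and $s=k^2$. We insert
\begin{equation}
\frac1k\arctan\frac k\Omega=\int_0^1\frac{dy}{\sqrt{\Omega^2+(1-y^2)s}}
\end{equation}
into Eq.~\eqref{eq:L} and do the frequency integral. For $0\le s<p_F^2$ this gives
\begin{equation}\label{eq:LT0}
L=-\int_0^1\!dy\,\ln\frac{\mu+\sqrt{p_F^2-(1-y^2)s}}{m_0}.
\end{equation}
The right-hand side is analytic for $s\notin[p_F^2,\infty)$. It defines the continuation of $\Sigma$ from $|p|<2p_F$, which we call the \emph{inner sheet}. For $|\re p|<2p_F$ it coincides with the physical sheet.

The vacuum and matter cuts at $p=\pm2im$ have canceled in Eq.~\eqref{eq:LT0}. The corresponding cancellation in coordinate space was noticed in Ref.~\cite{FF}. The continuation from $p>2p_F$ is a different function and does have these cuts. If that function is used throughout the upper half plane, with the Friedel cut placed on the real axis, the inner sheet is hidden behind the cut.

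The function $N$ is continuous up to its cuts and grows at most logarithmically. Taking the discontinuities of Eqs.~\eqref{eq:L0} and \eqref{eq:LT0} gives
\begin{equation}\label{eq:disp}
F(s)=A+Zs+s^2\int\frac{w(t)\,dt}{t\,(t-s)},
\end{equation}
with $Z=1-\kappa\ln[(\mu+p_F)/m_0]$ and
\begin{equation}\label{eq:w}
w(t)=\frac\kappa2\times
\begin{cases}
\big(\sqrt{t+m^2}-\mu\big)/\sqrt t, & t>p_F^2,\\[1ex]
\zeta\sqrt{1+m_0^2/t}, & t<-m_0^2 .
\end{cases}
\end{equation}
The weight vanishes elsewhere and is never negative. Let $I$ be the closed real interval between the cuts, so $I=[-m_0^2,p_F^2]$ for $\zeta=1$ and $I=(-\infty,p_F^2]$ for $\zeta=0$.

\result{2} In both schemes, and for all $\kappa>0$ and $\mu>m\ge0$, the following holds on the inner sheet.
\begin{enumerate}
\item[(a)] On $0<p<2p_F$, $\Sigma$ has no stationary point if $Z\ge0$. It has exactly one, a minimum, if $Z<0$.
\item[(b)] If $F>0$ on $I$, the zeros of $\Sigma$ form exactly one simple quartet $\pm p_*,\pm\bar p_*$ off both axes. Otherwise there is no zero off the axes.
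\item[(c)] If $Z\le0$ and $\Sigma>0$ on $[0,2p_F]$, the quartet exists.
\item[(d)] The quartet obeys $|\re p_*|<2p_F$, and so lies on the physical sheet, whenever
\begin{equation}\label{eq:loc}
\bar m_\pi^2\le\kappa p_F^2\Big[\frac{p_F}{\mu}+\frac{4\zeta\,p_F^2}{3(m_0^2+p_F^2)}\Big].
\end{equation}
\end{enumerate}

To prove (a), note that inside $I$
\begin{equation}
F''(s)=2\int\frac{t\,w(t)\,dt}{(t-s)^3}>0,
\end{equation}
since $t$ and $t-s$ have the same sign on both cuts. Moreover $F'(0)=Z$, and $F'\to+\infty$ as $s\to p_F^2$ because $w$ vanishes only linearly there.

For (b), suppose first that $F>0$ on $I$. We apply the argument principle to $F/s=N+A/s$ on a large upper half disc, indented at $s=0$. On the cuts, $\im(F/s)=\pi w>0$. On the large arc,
\begin{equation}\label{eq:imFs}
\frac{\im(F/s)}{\im s}=\int\frac{w(t)\,dt}{|t-s|^2}-\frac{A}{|s|^2}
\end{equation}
is positive as well, because $|s|^2\int w\,dt/(|t|+|s|)^2\to\int w\,dt=\infty$.

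We now follow the phase of $F/s$, starting at large negative $s$. It lies in $(0,\pi)$ on the left cut, if there is one, and equals $\pi$ on the negative part of $I$. It rises to $2\pi$ on the indentation and stays there up to $p_F^2$. On the right cut and on the arc it remains in $(2\pi,3\pi)$. The total change is $2\pi$, so there is exactly one zero with $\im s>0$. It gives the quartet in $p$.

Conversely, let $s_*$ be a nonreal zero. The function $F/[(s-s_*)(s-\bar s_*)]$ vanishes at infinity, so Cauchy's formula gives
\begin{equation}
F(s)=(s-s_*)(s-\bar s_*)\int\frac{t\,w(t)\,dt}{(t-s)\,|t-s_*|^2}.
\end{equation}
This is positive on $I$, which completes (b). Such counts are familiar from the theory of generalized Nevanlinna functions \cite{KL}.

For (c), convexity gives $F\ge A+Zs\ge A$ for $s\le0$, so (b) applies. Part (d) is proved in App.~\ref{app:loc}.

At the moat point $\mu=400$\,MeV studied in Ref.~\cite{RY2}, one has $\kappa\simeq1.6$, $m_0=300$\,MeV, $p_F=399.5$\,MeV and $\bar m_\pi\simeq530$\,MeV. In the VS scheme the right-hand side of Eq.~\eqref{eq:loc} is about $(690\,{\rm MeV})^2$. The moat poles are therefore on the physical sheet, and their wave number is strictly below the Friedel wave number. The subtraction does not create the quartet, since (c) also holds for $\zeta=0$.

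Complex poles also occur outside the moat regime. For $Z\ge0$, part (b) says that the quartet exists exactly when $Z<Z_d$, where
\begin{equation}\label{eq:Zd}
Z_d=\min_{s\in I,\,s<0}\Big[\frac{A}{|s|}+|s|\int\frac{w(t)\,dt}{t\,(t-s)}\Big]>0 .
\end{equation}
The disorder line $Z=Z_d$ is thus strictly outside the moat regime, as in Ginzburg-Landau models \cite{PTV,SSMO}.

Parts (a)--(c) extend to the other mesons of Ref.~\cite{RY2}. The $\eta$ differs from the pion only in $A$. For the $\sigma$ and the magnetic $\rho$ and $a_1$, the standard one-loop expressions replace $sL$ by $(s+m^2)L$, $sL_T$ and $sL_T+m^2L$. Here $L_T$ is Eq.~\eqref{eq:LT0} with an extra factor $1-y^2$ in the integrand. On the right cut each weight is positive, vanishes linearly at $p_F^2$ and tends to a positive constant at infinity. On the left cut the weights are $\zeta\kappa$ times $u^3/2$, $(3u-u^3)/6$ and $u^3/3$, with $u^2=1+m_0^2/t$. The proof is unchanged.

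\subsection{Moat poles at finite temperature}\label{sec:T}

We now take $T>0$ and the VS scheme. The branch points closest to the real axis are $k_0=\beta_0+i\alpha_0$ and its mirror images. Below them lies the strip
\begin{equation}
S=\{\,|\im p|<2\alpha_0\,\}.
\end{equation}
We assume
\begin{equation}\label{eq:C}
\begin{gathered}
m\le\mu/4,\qquad \kappa\le1.9,\qquad \alpha_0<m_0,\\
\bar m_\pi^2\le2\kappa\,(\mu^2+\tau^2/3).
\end{gathered}
\end{equation}
The third condition keeps the cut of the subtraction away from $S$. Then $\Sigma$ is holomorphic in $S$, and no choice of cuts enters there.

The last condition is mild. With Fermi distributions $n_\pm$ for quarks and antiquarks, and $E^2=q^2+m^2$, the medium contribution to $\bar m_\pi^2$ is
\begin{equation}
\begin{split}
4\kappa\int_0^\infty\!dq\,\frac{q^2}{E}(n_++n_-)&\le4\kappa\int_0^\infty\!dE\,E\,(n_++n_-)\\
&=2\kappa(\mu^2+\tau^2/3).
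\end{split}
\end{equation}
The remaining part is $-\nu+2\lambda m^2/h^2-\kappa m^2[\frac12+2\ln(m/m_0)]$. For the parameters of Ref.~\cite{RY1}, namely $\nu=(482\,{\rm MeV})^2$, $\lambda=75.8$, $h=6.5$ and $m_0=300$\,MeV, it is negative for $m\le250$\,MeV. With these parameters, Eq.~\eqref{eq:C} holds whenever $m\le\mu/4$, $\mu\le1$\,GeV and $T\le92$\,MeV.

The count rests on the behavior of $f$ on the upper edge of the strip. For $a\ge0$, define
\begin{equation}
H(a)=\frac{\im f(a+i\alpha_0)}{\alpha_0},\qquad H(0)=-\frac{\Sigma(2i\alpha_0)}{4\alpha_0^2}.
\end{equation}
In App.~\ref{app:edge} we prove three facts under the conditions \eqref{eq:C}:
\begin{enumerate}
\item[(i)] $H$ is strictly increasing on $[0,\beta_0)$ and tends to $+\infty$ at $\beta_0$.
\item[(ii)] $H>0$ for $a>\beta_0$.
\item[(iii)] $f(k)=k+O(1)$ as $|\re k|\to\infty$ at bounded $\im k$.
\end{enumerate}
If $\Sigma(2i\alpha_0)>0$, then $H$ has exactly one zero $a_*$, and $0<a_*<\beta_0$. At this point $f$ is real, and we set
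\begin{equation}\label{eq:D}
D=f(a_*+i\alpha_0).
\end{equation}

\result{3} Consider a stable state obeying Eq.~\eqref{eq:C}. The number $\mathcal N$ of zeros of $\Sigma$ in $S$, counted with multiplicity, is
\begin{equation}\label{eq:count}
\mathcal N=\begin{cases}
2, & \Sigma(2i\alpha_0)<0,\\
0, & \Sigma(2i\alpha_0)>0,\ D>0,\\
4, & \Sigma(2i\alpha_0)>0,\ D<0 .
\end{cases}
\end{equation}
If $\Sigma(iy)=0$ for some $0<y\le2\alpha_0$, then $Z>0$ and $\Sigma'(p)>0$ for all $p>0$. In the moat regime, therefore, $\Sigma(2i\alpha_0)>0$. The strip then contains no pole if $D>0$, and exactly one simple quartet off the axes if $D<0$.

\medskip
The count is obtained in the manner of the Penrose criterion of plasma physics \cite{Penrose}. We apply the argument principle to a long rectangle whose horizontal sides are the edges of the strip. The contour is indented at the branch points. By Eq.~\eqref{eq:atan}, $\im f\to+\infty$ as $k\to k_0$.

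Since $F$ is even and real on the real axis, a quarter of the contour suffices. It runs from a large real $X$ to $X+i\alpha_0$, and then to $i\alpha_0$. With the phase continued along this path,
\begin{equation}
\mathcal N=\frac2\pi\arg F\big|_{k=i\alpha_0}=1+\frac2\pi\arg f(i\alpha_0).
\end{equation}
By (iii), $\arg f$ is close to zero on the vertical side. On the horizontal side it stays in $(0,\pi)$ as long as $H>0$. The final value $f(i\alpha_0)$ is purely imaginary.

If $H(0)>0$, then $H>0$ on the whole edge and the phase ends at $\pi/2$. If $H(0)<0$, then $f$ crosses the real axis exactly once, at the point $D$. The phase ends at $-\pi/2$ for $D>0$, and at $3\pi/2$ for $D<0$. This proves Eq.~\eqref{eq:count}.

Next suppose that $\Sigma(iy)=0$ for some $0<y\le2\alpha_0$. We lower $A$ slightly, which preserves $Z$, $\Sigma'$, stability and Eq.~\eqref{eq:C}. There is then an imaginary zero inside $S$. We can also arrange that no zero lies on the edge. Indeed, $\im F$ is real analytic and nonconstant on $0\le a<\beta_0$, so only countably many values of $A$ are excluded. Zeros off the axes come in quartets and $\mathcal N\le4$, so all zeros in $S$ are imaginary.

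Consequently $\arg F$ is a bounded harmonic function on the half strip $\re k>0$, $0<\im k<\alpha_0$. Its boundary values are as follows:
\begin{itemize}
\item On the real axis it vanishes.
\item Along the imaginary axis it starts at zero and increases by $\pi$ at each zero of $F$, counted with multiplicity.
\item On the upper edge it equals $\arg k+\arg f$. This is positive, because $\arg f\in(0,2\pi)$ whenever $\mathcal N>0$.
\end{itemize}
By the maximum principle, $\arg F>0$ in the interior. Hopf's lemma on the real axis then gives $\partial_kF/F>0$ for $k>0$. The same lemma at $s=0$, in the variable $s=k^2$, gives $Z/A>0$. This proves Result~3.

\subsection{Moats versus Friedel oscillations}\label{sec:V}

We can now raise the contour in Eq.~\eqref{eq:V}, which is allowed by (iii). If $\Sigma(2i\alpha_0)<0$, the two zeros in $S$ are imaginary and $V$ has an ordinary Yukawa tail. In the moat regime this cannot happen, and two possibilities remain.

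\result{4} Consider a stable state in the moat regime obeying Eq.~\eqref{eq:C}. If $D<0$, let $p_*$ be the pole in the first quadrant of $S$. For any $\gamma$ with $\im p_*<\gamma<2\alpha_0$,
\begin{equation}\label{eq:Vmoat}
V(r)=\frac{h^2}{\pi r}\re\frac{p_*\,e^{ip_*r}}{\Sigma'(p_*)}+O(e^{-\gamma r}).
\end{equation}
If $D>0$, then as $r\to\infty$
\begin{equation}\label{eq:VF}
V(r)=\frac{8\,e^{-2\alpha_0r}}{N_cT\,r^2\ln^2(Tr)}\Big[\cos2\beta_0r+O\Big(\frac1{\ln Tr}\Big)\Big].
\end{equation}

Equation~\eqref{eq:Vmoat} is the sum of the residues at $p_*$ and $-\bar p_*$. For $D>0$, $f$ has no zero in the closed strip, and $|f|$ diverges at the branch points and at infinity. The contour can thus be raised to some $\im k=\alpha_0+Y$ without meeting a pole or a further singularity. It wraps the vertical cuts above $k_0$ and $-\bar k_0$.

On the right and left of the first cut, at $k=k_0+iy$, Eq.~\eqref{eq:atan} gives
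\begin{equation}
f_{R,L}=-\frac{i\kappa\tau}{2}\ln y+O(1),\qquad f_R-f_L=\pi\kappa\tau .
\end{equation}
Its contribution to the integral in Eq.~\eqref{eq:V} is
\begin{multline}\label{eq:cut}
-i\pi\kappa\tau\,e^{2ik_0r}\int_0^Y\!dy\,\frac{e^{-2yr}}{f_Rf_L}\\
=\frac{2\pi i\,e^{2ik_0r}}{\kappa\tau\,r\ln^2(Tr)}\Big[1+O\Big(\frac1{\ln Tr}\Big)\Big].
\end{multline}
The second cut gives minus the complex conjugate, and the rest of the contour is exponentially smaller. Using $h^2/(\pi\kappa\tau)=8/(N_cT)$ yields Eq.~\eqref{eq:VF}.

The leading amplitude in Eq.~\eqref{eq:VF} is independent of the coupling. At low $T$ the logarithm takes over only at very large $r$. Before that, $f_Rf_L$ is nearly constant and Eq.~\eqref{eq:cut} gives the known damped Friedel form \cite{DPS}.

In both cases $V$ changes sign infinitely often. The boundary between them is $D=0$, where the moat pole crosses the edge of $S$. Close to an inhomogeneous instability, $\Sigma$ has four zeros near the real axis, so $D<0$ there.

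An instability is not required, however. For $m=0$ we have $\alpha_0=\tau$ and $\beta_0=\mu$, and the sum in Eq.~\eqref{eq:L} can be done on the edge. For $k=a+i\tau$ and $0\le a<\mu$, its imaginary part telescopes and its real part follows from the product formula for $\Gamma$:
\begin{align}
\im(kL)&=-\frac\tau2\ln\frac{4(\mu^2-a^2)}{m_0^2},\\
\re(kL)&=-a\ln\frac{4\tau}{m_0}-\tau\arg\frac{\Gamma\big(1+i\frac{\mu+a}{2\tau}\big)}{\Gamma\big(1+i\frac{\mu-a}{2\tau}\big)} .
\end{align}
The phase is continued from zero at $a=0$. Together with Eq.~\eqref{eq:L0}, these formulas give $H$ and $D$ in closed form.

As an illustration, take the chiral limit of the parameters above, the symmetric solution and $\mu=400$\,MeV. Then $\bar m_\pi^2=2\kappa(\mu^2+\tau^2/3)-\nu$. Evaluating the formulas by hand gives the following rounded values, on which none of the proofs rely.
\begin{center}
\begin{tabular}{ccccc}
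\hline\hline
$T$ [MeV] & $Z$ & $a_*$ [GeV] & $D$ [GeV] & tail\\
\hline
40 & $-0.55$ & $0.27$ & $+0.14$ & Friedel\\
90 & $-0.40$ & $0.25$ & $-0.18$ & moat\\
\hline\hline
\end{tabular}
\end{center}
Both points are in the moat regime with $\bar m_\pi>500$\,MeV. At the second one, the moat poles dominate the potential at large distance.

\section{Summary and conclusion}\label{sec:sum}

We have determined the poles associated with the moat regime of the QM model in RPA. The main results are:
\begin{enumerate}
\item At $T>0$ the sheets of the quark loop differ by integer multiples of $2\pi^2\kappa Tp$. Real poles on unphysical sheets occur with or without a moat.
\item At $T=0$, a stable moat with a Fermi surface has exactly one quartet of complex poles on the inner sheet. Under Eq.~\eqref{eq:loc} it is on the physical sheet, with wave number below $2p_F$. The complex regime extends beyond the moat regime, up to $Z=Z_d$.
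\item At $T>0$, under Eq.~\eqref{eq:C}, there are zero, two or four poles below the first Matsubara branch points. A moat excludes imaginary ones.
\item Under the same conditions, the sign of $D$ decides whether the moat poles or the Friedel branch points control the potential at large distance.
\end{enumerate}
The suppression of moat oscillations relative to Friedel oscillations found in Ref.~\cite{RY2} is thus a low-temperature effect, and it can be reversed within the same model.

All statements concern the RPA. The finite-temperature count uses the VS scheme and does not cover $m>\mu/4$, which includes the vicinity of the critical endpoint. It also does not cover $\alpha_0\ge m_0$, where the cut of the subtraction reaches the strip, or poles outside the strip. It would be interesting to see whether the line $D=0$ persists once meson fluctuations are included.

\appendix

\section{The edge of the strip}\label{app:edge}

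\emph{Elementary bounds.} We have $\alpha_n\beta_n=\omega_n\mu$. The ratio $\xi=\alpha_n/\omega_n=\mu/\beta_n$ obeys
\begin{equation}
\omega_n^2(\xi^2-1)+\mu^2(1-\xi^{-2})=m^2 .
\end{equation}
Hence $\xi\ge1$, and $\xi$ does not increase with $n$. It follows that $\alpha_n$ increases with $n$, and that
\begin{equation}\label{eq:ab}
\begin{gathered}
0\le\alpha_n^2-\omega_n^2\le m^2,\qquad \beta_0\le\beta_n\le\mu,\\
(\alpha_0^2-\tau^2)+(\mu^2-\beta_0^2)=m^2 .
\end{gathered}
\end{equation}
Let $\delta=4/\sqrt{15}-1<0.033$. For $m\le\mu/4$ we get $\beta_0\ge\sqrt{15}\,\mu/4$ and $\alpha_0\le(1+\delta)\tau$. Also $d\Omega/d\omega=[1+m^2/(\omega+i\mu)^2]^{-1/2}$ differs from $1$ by at most $\delta$.

Set $b=\alpha_0$ and $k=a+ib$. Then
\begin{equation}\label{eq:H}
H=1-\frac{A}{a^2+b^2}+\kappa\,(U+R),
\end{equation}
with $U=\im(kL)/b$ and $R=-\im(kL_0)/b$. Define
\begin{equation}
\begin{split}
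g(\alpha,b,d)&=\frac1{4b}\ln\frac{(\alpha+b)^2+d^2}{(\alpha-b)^2+d^2}\\
&=\frac1{2b}\operatorname{artanh}\frac{2\alpha b}{\alpha^2+b^2+d^2}.
\end{split}
\end{equation}
Equations~\eqref{eq:L} and \eqref{eq:atan} give
\begin{align}
U&=\lim_{J\to\infty}\Big[\tau\sum_{n<J}\sum_\pm g(\alpha_n,b,a\pm\beta_n)-\ln\frac{4J\tau}{m_0}\Big],\label{eq:U}\\
R&=\lim_{\Lambda\to\infty}\Big[\ln\frac{2\Lambda}{m_0}-\int_0^\Lambda\!d\omega\,g\big(\sqrt{\omega^2+m_0^2},b,a\big)\Big].
\end{align}

\emph{Proof of (i).} Both $R$ and the mass term in Eq.~\eqref{eq:H} increase with $a$. The $n=0$ term of $U$ diverges to $+\infty$ at $a=\beta_0$. It remains to show that $U$ increases. Differentiation gives
\begin{align}
\partial_aU&=\frac{\tau}{2b}\big[\Psi(-a)-\Psi(a)\big],\\
\Psi(x)&=\im\sum_{n\ge0}\Big[\frac1{\Omega_n+b+ix}-\frac1{\Omega_n-b+ix}\Big].
\end{align}
It suffices to show that $\Psi'(x)<0$ whenever $d=\beta_0+x>0$.

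Put $z_n=\Omega_n+b+ix$ and $z_n'=\Omega_{n+1}-b+ix$. Since $\Omega_0-b+ix=id$, regrouping the differentiated series gives
\begin{equation}
\Psi'(x)=-\frac1{d^2}+\re\sum_{n\ge0}\Big[\frac1{z_n'^{\,2}}-\frac1{z_n^2}\Big].
\end{equation}
The elementary bounds give $|z_n-z_n'|\le4\delta\tau$. On the segment joining these two points, $\im z\ge d$ and $\re z\ge c_n\equiv(2-\delta)(n+1)\tau$. The sum is therefore bounded in modulus by
\begin{equation}
\sum_{n\ge0}\frac{8\delta\tau}{(c_n^2+d^2)^{3/2}}
\le\frac{8\delta}{2-\delta}\int_0^\infty\!\frac{dc}{(c^2+d^2)^{3/2}}<\frac{0.14}{d^2}.
\end{equation}
Thus $\Psi'<0$.

\emph{Proof of (ii).} Let $a>\beta_0$. We first compare $U$ with a massless sum. The function $\operatorname{artanh}(2bX)/(2b)$ increases with both $b$ and $X$, and $b\ge\tau$. Also $\alpha_n\ge\omega_n$ and $\omega_n(\alpha_n-\omega_n)\le m^2/2$, so
\begin{equation}
\frac{\omega_n}{\alpha_n}\big(\alpha_n^2+b^2+d^2\big)\le\omega_n^2+\frac{m^2}2+b^2+d^2 .
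\end{equation}
Hence $g(\alpha_n,b,d)\ge g(\omega_n,\tau,d')$ whenever
\begin{equation}
d'^{\,2}\ge d^2+m^2/2+b^2-\tau^2 .
\end{equation}
For $d=a+\beta_n$ we use $d^2\le(a+\mu)^2$. For $d=a-\beta_n$ we use $d^2\le(a-\beta_0)^2+\mu^2-\beta_0^2$. By Eq.~\eqref{eq:ab} we may then take, for all $n$, $d'=d_\pm>0$ with
\begin{equation}
d_+^2=(a+\mu)^2+\tfrac32m^2,\quad d_-^2=(a-\beta_0)^2+\tfrac32m^2 .
\end{equation}
The sum over $g(\omega_n,\tau,d_\pm)$ telescopes, and Eq.~\eqref{eq:U} gives
\begin{equation}\label{eq:Ulow}
U\ge-\frac12\ln\frac{4d_+d_-}{m_0^2}.
\end{equation}

To bound $R$, write $k=m_0\sinh(u+iv)$ with $u>0$ and $0<v<\pi/2$. Equation~\eqref{eq:L0} gives $R=u\tanh u+v\cot v-1$, so
\begin{multline}
R-\ln\frac{2a}{m_0}=\big[u\tanh u-\ln(2\sinh u)\big]\\
+\big[v\cot v-1-\ln\cos v\big].
\end{multline}
The second bracket vanishes at $v=0$ and has derivative $(\tan v-v)/\sin^2v>0$. The first is minimal where $u\tanh u=1$, which happens at some $u<1.2$. It therefore exceeds $1-\ln(2\sinh1.2)$, and
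\begin{equation}\label{eq:Rlow}
R>\ln\frac{2a}{m_0}-0.105 .
\end{equation}

Now let $x=\mu/a$, so that $0<x<1.033$. Equation~\eqref{eq:C} and $b\ge\tau$ imply
\begin{equation}
\frac{A}{a^2+b^2}\le\kappa\max\Big(\frac{x^2}2,\frac16\Big).
\end{equation}
With $m\le\mu/4$ and $\beta_0\ge\sqrt{15}\,\mu/4$ we also have
\begin{equation}
\begin{split}
\frac{d_+^2d_-^2}{a^4}&\le\Big(1+2x+\frac{35}{32}x^2\Big)\Big(1-\frac{\sqrt{15}}2x+\frac{33}{32}x^2\Big)\\
&\le1+0.064x-1.74x^2+1.13x^4 .
\end{split}
\end{equation}
We insert these bounds and Eqs.~\eqref{eq:Ulow} and \eqref{eq:Rlow} into Eq.~\eqref{eq:H}. Using $\ln P\le P-1$,
\begin{multline}
\frac{1-H}{\kappa}\le0.105+\max\Big(\frac{x^2}2,\frac16\Big)\\
+0.016x-0.435x^2+0.283x^4 .
\end{multline}
On the branch $1/6$ the right-hand side is below $0.29$. On the branch $x^2/2$ it increases with $x$ and stays below $0.52$. Thus $H>1-0.52\kappa>0$ for $\kappa\le1.9$.

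\emph{Proof of (iii).} We compare the $n$th term of $kL$ with the part $2n\tau<\omega<2(n+1)\tau$ of the frequency integral for $kL_0$. By Eq.~\eqref{eq:ab}, $|\Omega_n-\sqrt{\omega^2+m_0^2}|$ is bounded uniformly in $n$. For large $a=\re k$ and bounded $\im k$,
\begin{equation}
\Big|\partial_\Omega\arctan\frac k\Omega\Big|=\frac{|k|}{|\Omega^2+k^2|}\le\frac{Ca}{\omega^2+a^2}
\end{equation}
on the connecting segment, and likewise for $\bar\Omega_n$. The integral of this bound over $\omega$ is independent of $a$. Hence $k(L-L_0)=O(1)$. Negative $a$ follows because $f$ is odd.

\section{Location of the pole at zero temperature}\label{app:loc}

At a nonreal zero $s_*=k_*^2$, Eq.~\eqref{eq:imFs} vanishes, so
\begin{equation}\label{eq:sumrule}
A=\int\frac{w(t)\,dt}{|t/s_*-1|^2}.
\end{equation}
We suppose $\re k_*\ge p_F$ and bound the integral from below.

On the right cut put $t=p_F^2q^2$. Then
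\begin{equation}
\frac{\sqrt{t+m^2}-\mu}{\sqrt t-p_F}=\frac{\sqrt t+p_F}{\sqrt{t+m^2}+\mu}\ge\frac{p_F}{\mu},
\end{equation}
so $w\,dt\ge\kappa(p_F^3/\mu)(q-1)\,dq$.

The number $z=p_F/k_*$ lies in the disc $|z-\frac12|\le\frac12$, and $|t/s_*-1|=|q^2z^2-1|$ is largest on its boundary. There, with $c=|z|^2\in[0,1]$,
\begin{equation}
|q^2z^2-1|^2=(q^4-4q^2)c^2+2q^2c+1 .
\end{equation}
The maximum over $c$ is $4/(4-q^2)$ for $q^2\le3$, and $(q^2-1)^2$ for $q^2\ge3$. The right cut thus contributes at least $\kappa p_F^3/\mu$ times
\begin{multline}
\int_1^{\sqrt3}\!dq\,\frac{(q-1)(4-q^2)}4+\int_{\sqrt3}^\infty\!\frac{dq}{(q-1)(q+1)^2}\\
>0.117+0.146>\frac14 .
\end{multline}

On the left cut, $|t/s_*-1|\le(p_F^2-t)/p_F^2$. By Eq.~\eqref{eq:L0} its contribution is at least
\begin{equation}
-\zeta\kappa p_F^4\,\frac{dL_0}{ds}\Big|_{s=p_F^2}\ge\frac{\zeta\kappa\,p_F^4}{3(m_0^2+p_F^2)} .
\end{equation}
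Adding the two contributions in Eq.~\eqref{eq:sumrule} shows that $\bar m_\pi^2=4A$ exceeds the right-hand side of Eq.~\eqref{eq:loc}. This proves Result~2(d).

\end{document}
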